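\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\arraystretch}{1.25}
\newcommand{\F}{\mathcal F}
\newcommand{\zb}{\bar z}

\begin{document}

\begin{center}
\Large\bf Upper limits on heavy-to-light form factors\\
from sum rules with a positive spectral density
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the local $B\to\pi,K,\rho,K^*$ form factors at $q^2=0$. Carvunis, Mahmoudi and Monceaux derived upper limits on them from light-cone sum rules without continuum subtraction, but needed semiglobal quark-hadron duality to fix the sign of the continuum. We remove this assumption by using forward correlation functions, whose spectral density is non-negative, and suppress the continuum with optimised polynomial weights. The calculation includes the $\mathcal O(\alpha_s)$ corrections and involves no effective threshold and no distribution amplitude. With estimated truncation errors, we find $V<0.68$, $A_1<0.48$ and $T_1<0.56$ for $B\to K^*$ at $95\%$ confidence level, in place of $1.1$, $0.88$ and $1.0$. Nine of the fourteen earlier limits become stronger. The other five are numerically weaker, but no longer depend on the sign assumption. A second sum rule, based on the parton distributions of the pion, gives $f_+^{B\to\pi}<0.39$.
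\end{abstract}

\section{Introduction}

Several $b\to s\mu^+\mu^-$ observables deviate from their Standard Model predictions at low dilepton mass $q^2$~\cite{LHCb}. These predictions depend on local form factors, which are hard to compute at large recoil. Lattice QCD reaches $q^2=0$ for $B\to K$~\cite{HPQCD}. For vector mesons one mostly relies on light-cone sum rules (LCSRs)~\cite{KMO,BSZ,GKvD,Gao}. There, semiglobal quark-hadron duality (QHD) replaces the hadronic continuum by a partonic one above an effective threshold, with an error that is difficult to assess.

Carvunis, Mahmoudi and Monceaux~\cite{CMM} proposed to suppress the continuum by repeated differentiation instead of subtracting it. At leading order in $\alpha_s$ they obtained upper limits on fourteen form factors. These limits hold if the remaining continuum is positive, which they tested with semiglobal QHD. Recent lattice results for the $B$-meson light-cone distribution amplitude (LCDA)~\cite{Han} can reduce the parametric error of this approach, but do not determine that sign.

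In this paper we use correlation functions for which the sign follows from unitarity. Bounding an exclusive amplitude by an inclusive sum is an old idea~\cite{Bjorken,BSUV}. The closest work is that of Boyd and Rothstein~\cite{BR}, who applied it to $B\to\pi,\rho$ with $\mathcal O(\alpha_s)$ corrections. Their upper bounds use the zeroth moment of the spectrum, which at $q^2=0$ allows form factors of order one. Refinements for $B\to D^*$ were given in~\cite{Chiang}, and Ref.~\cite{CKL} related the soft $B\to\pi$ form factor to the shape function through the same type of correlator. The optimisation of the weight that we use belongs to the classical theory of moments~\cite{Akhiezer}.

Our contribution is to show that three consecutive moments constrain the form factors at $q^2=0$ about twice as strongly as the zeroth one, and to work out these moments for a complete basis of currents. We also derive a sum rule with the light meson as external state, which to our knowledge has not been used to bound these form factors.

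Section~\ref{sec:sr} sets up the sum rule and its operator product expansion (OPE). Section~\ref{sec:method} derives the limits and discusses truncation errors. Numerical results follow in Section~\ref{sec:num}, and we conclude in Section~\ref{sec:concl}. The appendices contain the calculation of the OPE coefficients.

\section{Sum rules with a forward correlation function}\label{sec:sr}

\subsection{Limitations of the LCSR upper limits}

For a $B\to M$ form factor $F$, the differentiated sum rule of~\cite{CMM} reads
\begin{equation}
\widetilde\Pi_F^{(p)}=F+R_F\,,\qquad
R_F=\int_{s_{cont}}^\infty ds\,\frac{\rho_F(s)}{Y_F}\left(\frac{m_M^2-k^2}{s-k^2}\right)^{p+1},
\end{equation}
where $k^2<0$ and $Y_F$ is a known normalisation. The limit $F\le\widetilde\Pi_F^{(p)}$ requires $R_F\ge0$. However, $\rho_F$ is a sum of products $\langle0|J_{int}|X\rangle\langle X|J_{weak}|\bar B\rangle$ of two different amplitudes and has no definite sign. Even with semiglobal QHD, Ref.~\cite{CMM} finds $R_F=0.04^{+0.02}_{-0.06}$ for $f_T^{B\to K}$, and it gives no value for $T_{23}$. We therefore replace the first amplitude by the complex conjugate of the second.

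\subsection{Establishing the sum rule}

We work in the $B$ rest frame and set $q=En$ with $n=(1,0,0,1)$, so that $q^2=0$. Let $e=(0,1,0,0)$. For the currents $J_i=\bar q_1\Gamma_ib$ of Table~\ref{tab:currents}, with $q_1=u,s$, we define
\begin{equation}
T_i(E)=i\int d^4x\,e^{-iq\cdot x}\langle\bar B|T\{J_i^\dagger(x)J_i(0)\}|\bar B\rangle\,.
\end{equation}
We use the variable $z=2E/m_b$. The hadronic invariant mass is then $s=m_B^2-m_Bm_bz$, and the meson $M$ sits at
\begin{equation}
z_M=\frac{m_B^2-m_M^2}{m_Bm_b}\,.
\end{equation}
In the decay region, a complete set of states gives
\begin{equation}\label{eq:rho}
\rho_i(z)\equiv\frac{m_b}{\pi m_B}\,\mathrm{Im}\,T_i
=\frac{m_b}{m_B}\sum_X(2\pi)^3\delta^4(p_B-q-p_X)\,|\langle X|J_i|\bar B\rangle|^2 .
\end{equation}
The phase space of a one-particle state is $\delta(s-m_M^2)=\delta(z-z_M)/(m_Bm_b)$. Hence
\begin{equation}\label{eq:pos}
\rho_i(z)=\F^2\,\delta(z-z_M)+\rho_i^{rest}(z)\,,\qquad
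\F=\frac{|\langle M|J_i|\bar B\rangle|}{m_B}\,,\qquad \rho_i^{rest}\ge0\,.
\end{equation}
Each $\F$ is proportional to a single form factor, as shown in Appendix~\ref{app:ff} and listed in Table~\ref{tab:currents}. The remaining form factor $A_2$ obeys
\begin{equation}\label{eq:A2}
(m_B-m_V)|A_2|\le(m_B+m_V)|A_1|+2m_V|A_0|\,.
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$i$&$\Gamma_i$&$\F$ for $\Gamma_i$&$\F$ for $\Gamma_i\gamma_5$\\\hline\hline
1&$\slashed n/2$&$f_+$&$A_0$\\
2&$\slashed e\slashed n/2$&$T_1$&$T_2=T_1$\\
3&$\slashed e$&$(1-m_V/m_B)\,V$&$(1+m_V/m_B)\,A_1$\\
4&$\gamma^0\gamma^3$&$(1-m_P/m_B)\,f_T$&$4m_VT_{23}/(m_B+m_V)$\\\hline
\end{tabular}
\caption{Currents and form factors at $q^2=0$, up to signs. $P$ and $V$ label pseudoscalar and vector mesons. Tensor currents are renormalised at the scale $m_b$.}
\label{tab:currents}
\end{table}

The quantities we compute are the moments over the whole decay region and their differences,
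\begin{equation}\label{eq:mom}
M_{i,p}=\int_0^{m_B/m_b}dz\,z^p\rho_i(z)\,,\qquad
D_k=\int_0^{m_B/m_b}dz\,z^p(z-1)^k\rho_i(z)\,.
\end{equation}
Thus $D_0=M_{i,p}$, $D_1=M_{i,p+1}-M_{i,p}$ and $D_2=M_{i,p+2}-2M_{i,p+1}+M_{i,p}$.

\subsection{OPE of the correlation function}

The moments are given by the local heavy-quark expansion~\cite{CGG,MW}. We neglect the mass of $q_1$, so that $\Gamma_i$ and $\Gamma_i\gamma_5$ have the same OPE. Let $a=\alpha_sC_F/(4\pi)$, $\zb=1-z$ and $\ell=-\ln\zb$. In the pole scheme the partonic densities are (Appendix~\ref{app:nlo})
\begin{equation}\label{eq:nlo}
z^{j_i}\rho_i(z)=\delta(\zb)+a\left\{-\Big(C_i+\frac{4\pi^2}3\Big)\delta(\zb)+\left[\frac{4\ell-7}{\zb}\right]_++r_i(z)\right\},
\end{equation}
with $j_i$ and $C_i$ given in Table~\ref{tab:ope} and
\begin{equation}\label{eq:r}
\begin{aligned}
r_1&=-3+\Big(\frac{10}z-2\Big)\ell\,,\qquad\qquad r_2=7+z-2z^2+2(1+z)\ell\,,\\
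r_3&=1+\frac{20-18z}{z^2}-\Big(2-\frac2z-\frac{28}{z^2}+\frac{20}{z^3}\Big)\ell\,,\\
r_4&=1+\frac{24-20z}{z^2}-\Big(2-\frac2z-\frac{32}{z^2}+\frac{24}{z^3}\Big)\ell\,.
\end{aligned}
\end{equation}
Their moments are $1+aI_{i,p}$, where
\begin{equation}\label{eq:I}
I_{i,p}=-C_i-\frac{4\pi^2}3+7H_N-2H_N^2-2H_N^{(2)}+\int_0^1dz\,z^Nr_i(z)\,,\qquad N=p-j_i\,.
\end{equation}
Here $H_N=\sum_{k=1}^N1/k$ and $H_N^{(2)}=\sum_{k=1}^N1/k^2$. The last integral is elementary, since $\int_0^1z^k\ell\,dz=H_{k+1}/(k+1)$.

We add the power corrections of Appendix~\ref{app:pow} and pass to the kinetic scheme~\cite{kin} with cutoff $\mu=1$~GeV. From now on $m_b$ is the kinetic mass, also in the definition of $z$. At one loop $m_b^{pole}=m_b(1+a\lambda)$, and the pole-scheme matrix elements are $\tilde\mu_\pi^2$ and $\tilde\rho_D^3$, with
\begin{equation}
\lambda=\frac{16\mu}{3m_b}+\frac{2\mu^2}{m_b^2}\,,\qquad
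\tilde\mu_\pi^2=\mu_\pi^2-4a\mu^2\,,\qquad
\tilde\rho_D^3=\rho_D^3-\frac83a\mu^3\,.
\end{equation}
Since $m_b^pM_{i,p}$ does not depend on the mass scheme,
\begin{align}
M_{i,p}&=1+a\,(I_{i,p}+p\lambda)+u_{i,p}\frac{\tilde\mu_\pi^2}{m_b^2}+g_{i,p}\frac{\mu_G^2}{m_b^2}+\dots\,,\label{eq:M}\\
D_2&=a\,(I_{i,p+2}-2I_{i,p+1}+I_{i,p})+\frac{\tilde\mu_\pi^2}{3m_b^2}+\frac{t_{i,p}}{3m_b^3}+\dots\,.\label{eq:D2}
\end{align}
We take $D_0$ and $D_1$ from \eqref{eq:M}. We keep one more order in $D_2$, because $D_1$ and $D_0$ enter the limits multiplied by one and two powers of a number of order $\Lambda_{QCD}/m_b$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$i$&$j_i$&$C_i$&$6u_{i,p}$&$6g_{i,p}$&$t_{i,p}$\\\hline\hline
1&2&5&$p(p-4)$&$p$&$-(p-1)\tilde\rho_D^3+\rho_{LS}^3$\\
2&3&5&$p(p-4)$&$-3p$&$-(p-1)\tilde\rho_D^3+\rho_{LS}^3$\\
3&0&3&$p^2+4$&$2-7p$&$-(p+1)\tilde\rho_D^3-\rho_{LS}^3$\\
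4&0&1&$p^2+12$&$-6-7p$&$-(p+1)\tilde\rho_D^3-3\rho_{LS}^3$\\\hline
\end{tabular}
\caption{Coefficients of the OPE.}
\label{tab:ope}
\end{table}

\subsection{Quark-hadron duality}

The moments \eqref{eq:mom} are integrals of $z^pT_i$ along a contour that encloses the decay region. The contour passes through the gap between this region and the crossed cut, which starts near $z=3m_B/m_b$. It meets a cut only at $z=0$, that is at $s=m_B^2\approx28$~GeV$^2$, where the weight has a zero of order $p$.

We assume that the OPE holds on this contour. This is the global duality on which the calculation of inclusive widths rests~\cite{CGG}. It contains no adjustable threshold and makes no statement on how the spectrum near $s=1$~GeV$^2$ is shared between $M$ and the continuum. The neighbourhood of $z=0$ matters very little: for the weight used below, the range $z<0.3$ in \eqref{eq:nlo} supplies less than $0.1\%$ of the sum rule. The sum rule of Section~\ref{sec:light} does not approach a cut at all.

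\section{Upper limits without an effective threshold}\label{sec:method}

\subsection{Presentation of the method}

For any real $z_0$, the weight $w(z)=z^p(z-z_0)^2$ is non-negative in the decay region. Integrating \eqref{eq:pos} against it gives our main relation,
\begin{equation}\label{eq:main}
\boxed{\;\F^2\le\frac{B_i}{z_M^p(z_M-z_0)^2}\,,\qquad B_i=D_2+2(1-z_0)D_1+(1-z_0)^2D_0\,.\;}
\end{equation}
For the exact moments, it holds at every $p$ and $z_0\neq z_M$.

The best $z_0$ is found as follows. Write $d\sigma=z^p\rho_i\,dz$ and $\epsilon=z_M-1$, and choose $z_0$ such that $\int(z-z_M)(z-z_0)\,d\sigma=0$. This gives
\begin{equation}\label{eq:opt}
1-z_0=\frac{D_2-\epsilon D_1}{\epsilon D_0-D_1}\,,\qquad
\F^2\le\frac1{z_M^p}\,\frac{D_0D_2-D_1^2}{D_2-2\epsilon D_1+\epsilon^2D_0}\,.
\end{equation}
No stronger limit follows from positivity and $D_{0,1,2}$, provided $z_0$ lies in the decay region, as it does below. To see this, consider the measure with two atoms, of mass $\int(z-z_0)^2d\sigma/(z_M-z_0)^2$ at $z_M$ and $\int(z-z_M)^2d\sigma/(z_M-z_0)^2$ at $z_0$. It is positive and saturates \eqref{eq:opt}. It also agrees with $\sigma$ on $(z-z_0)^2$, $(z-z_M)^2$ and $(z-z_0)(z-z_M)$, which span the quadratic polynomials. Equation~\eqref{eq:opt} is the lowest non-trivial Christoffel bound~\cite{Akhiezer}.

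The origin of the gain is visible at tree level and leading power, where \eqref{eq:opt} becomes
\begin{equation}
\F^2\lesssim\frac{\mu_\pi^2}{\mu_\pi^2+3\,(m_B-m_b-m_M^2/m_B)^2}\,,
\end{equation}
while the zeroth moment gives $\F^2\lesssim1$. A light meson lies in the tail of the inclusive spectrum, and the variance of the spectrum limits the weight of that tail.

Unlike the limit $p\to\infty$ of~\cite{CMM}, Eq.~\eqref{eq:main} does not require $M$ to lie below the continuum, which the physical $\rho$ and $K^*$ do not. We quote results for narrow resonances, as in~\cite{CMM}. For a finite width, note that $w$ is convex for $z>z_0$. By Jensen's inequality, \eqref{eq:main} then bounds the integral of $\rho_i$ over any mass window in this range, with $m_M^2$ replaced by the mean value of $s$ in the window.

\subsection{Truncation error in $B_i$}\label{sec:err}

Raising $p$ suppresses the continuum but enhances the power corrections. We take $p=5$, and use the common value $z_0=0.94$ so that $B_i$ is linear in the moments and independent of the meson. This choice gives limits within about $2\%$ of \eqref{eq:opt}.

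As in~\cite{CMM}, the size of the omitted orders is estimated and not proved. We treat the following contributions as independent Gaussian errors. For each we take the largest value among the four currents, using the inputs of Section~\ref{sec:input}.

\textbf{Radiative corrections.} We assign half of the explicit one-loop terms in \eqref{eq:M} and \eqref{eq:D2}. This gives $0.066$, $0.006$ and $0.0015$ for $D_0$, $D_1$ and $D_2$.

\textbf{Power corrections.} At large $p$, the first omitted terms in $D_0$ and $D_1$ have sizes $p^3\rho_D^3/(18m_b^3)=0.013$ and $p^2\rho_D^3/(6m_b^3)=0.008$. In $D_2$ the corresponding term is $p^2\langle k_+^4\rangle/(2m_b^4)$, where $k_+$ is the residual light-cone momentum of the $b$ quark. We expect it to be positive, which weakens the limits, so we include it in the central value. We take $\langle k_+^4\rangle=0.05\pm0.05$~GeV$^4$, about twice the square of $\langle k_+^2\rangle=\mu_\pi^2/3$. This adds $0.0014\pm0.0014$ to \eqref{eq:D2}.

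\textbf{Input parameters.} The matrix elements contribute $0.02$, $0.005$ and $0.0013$ to the errors of $D_0$, $D_1$ and $D_2$. The error of $m_b$ acts through $z_M$ and is equivalent to $0.0007$ in $B_i$. We allow $0.0006$ in $B_i$ for strange-quark mass effects of relative size $2m_s/m_b$.

The sum in quadrature is
\begin{equation}\label{eq:sigma}
\sigma(B_i)\simeq0.003\,.
\end{equation}
Limits at $95\%$ confidence level (C.L.) are obtained from $B_i+1.645\,\sigma(B_i)$.

\subsection{The light meson as external state}\label{sec:light}

The roles of the two mesons can be exchanged. Let $P$ be a pion or kaon with valence quark $q_1$, and $S=(m_b-m_1)\bar bq_1$. For $q^2=0$ and $\nu=2k\cdot q$ we define
\begin{equation}
T(\nu)=i\int d^4x\,e^{iq\cdot x}\langle P(k)|T\{S^\dagger(x)S(0)\}|P(k)\rangle=\sum_{l}\tau_l\,\nu^l\,.
\end{equation}
Correlators of this type are used to compute parton distributions on the lattice~\cite{DL}. The link between form factors and partons at large $x$ goes back to~\cite{DYW}.

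Regge behaviour allows at most two subtractions in the dispersion relation. Up to these,
\begin{equation}
T(\nu)=\sum_X\frac{|\langle X|S|P\rangle|^2}{\nu_X-\nu}+\sum_Y\frac{|\langle Y|S^\dagger|P\rangle|^2}{\nu_Y+\nu}\,,\qquad\nu_X=m_X^2-m_P^2\,.
\end{equation}
The $B$ pole has $|\langle\bar B|S|P\rangle|=\nu_Bf_0(0)=\nu_Bf_+(0)$. We set $y=\nu_B/\nu_X$ in the direct channel and $y=-\nu_B/\nu_Y$ in the crossed one. Expanding in $\nu$, we find for $p\ge1$
\begin{equation}\label{eq:W}
W_p\equiv\nu_B^p\,\tau_{p+1}=f_+^2(0)+\int y^{p-1}d\sigma'(y)\,,
\end{equation}
where each remaining state gives the positive amount $\nu_B|\langle X|S|P\rangle|^2/\nu_X^3$ to $\sigma'$, and likewise for $Y$. Any polynomial that is non-negative on the support of $\sigma'$ and equal to one at $y=1$ therefore yields a limit. The choices $(5y-1)^2/16$ and $(1+y)(4y-1)^2/18$ give
\begin{align}
f_+^2(0)&\le\tfrac1{16}\,(W_1-10W_2+25W_3)\,,\label{eq:U2}\\
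f_+^2(0)&\le\tfrac1{18}\,(W_1-7W_2+8W_3+16W_4)\,.\label{eq:U3}
\end{align}
The second needs $y\ge-1$. We use it only for the pion, where this holds because no state with open bottom is lighter than the $B$.

At $\nu=0$ the $b$ quark is off shell by $m_b^2$, so $W_p$ has a local OPE. At tree level and leading twist, the direct term is $m_b^2\int dx\,q_1(x)\,\nu/(m_b^2-x\nu)$. Adding the crossed term gives $W_p=(\nu_B/m_b^2)^p\langle x^p\rangle$, with
\begin{equation}
\langle x^p\rangle=\int_0^1dx\,x^p\left[q_1(x)-(-1)^p\bar q_1(x)\right].
\end{equation}
Since $S$ is the divergence of the vector current, $\mathrm{Im}\,T$ is proportional to the structure function $F_2$ for charged-current heavy-quark production at $Q^2=0$. Its one-loop coefficient functions are known~\cite{GKR}. At $Q^2=0$, with the pole mass and factorisation scale $m_b$, the coefficients of $\alpha_s/(2\pi)$ reduce to
\begin{equation}
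\begin{aligned}
h_q(\zeta)&=C_F\left[\frac{1+\zeta^2}{1-\zeta}\ln\frac{(1-\zeta)^2}\zeta-\frac{2\zeta}{1-\zeta}-\frac{1-\zeta}2\right]_+,\\
h_g(\zeta)&=\left[\zeta^2+(1-\zeta)^2\right]\ln\frac{1-\zeta}\zeta+2\zeta(1-\zeta)\,.
\end{aligned}
\end{equation}
We take moments, substitute $m_b^{pole}=\overline m_b(1+4a)$ and evolve from $\mu_0=2$~GeV:
\begin{equation}\label{eq:Wope}
W_p=\left(\frac{\nu_B}{\overline m_b^2}\right)^p(1+2a\,c_p)\left[\frac{\alpha_s(\overline m_b)}{\alpha_s(\mu_0)}\right]^{\frac8{25}\left(H_p+H_{p+2}-\frac32\right)}\langle x^p\rangle(\mu_0)\,,
\end{equation}
where $a$ is evaluated at $\overline m_b$ and
\begin{equation}
c_p=H_p^2+H_{p+2}^2+2H_p+\frac3{2(p+1)}+\frac1{2(p+2)}-4-4p\,.
\end{equation}

We have dropped the gluon, which contributes only for odd $p$. Including its mixing into the quark, its coefficient is proportional to $L/6-1/4\simeq0$ for $p=1$ and to $11L/120-23/72\simeq-0.18$ for $p=3$, where $L=\ln(\overline m_b^2/\mu_0^2)$. Keeping it would slightly strengthen the limits.

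For the truncation error we allow relative twist-three and twist-four corrections distributed uniformly within $\pm2\Lambda/\overline m_b$ and $\pm p(p+1)\Lambda^2/\overline m_b^2$, with $\Lambda=0.35$~GeV and $p=4$. We add $10\%$ for higher orders in $\alpha_s$. The resulting standard deviation is $16\%$ of the right-hand sides of \eqref{eq:U2} and \eqref{eq:U3}.

\section{Numerical results}\label{sec:num}

\subsection{Input parameters}\label{sec:input}

The inputs are listed in Table~\ref{tab:input}. The heavy-quark parameters come from inclusive $b\to c\ell\nu$ decays, so no $b\to s$ or $b\to u$ data enter. We use $m_B=5.280$, $m_{B_s}=5.367$, $m_\pi=0.140$, $m_K=0.498$, $m_\rho=0.775$ and $m_{K^*}=0.896$~GeV. In \eqref{eq:M} and \eqref{eq:D2} we set $\alpha_s=0.30$, which corresponds to a scale near $m_b/2$. All numbers below follow by direct substitution in the formulae above, with linear error propagation.

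\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Parameters&Values&Ref.\\\hline\hline
$m_b$ (kinetic)&$4.573(12)$ GeV&\cite{FG}\\
$\mu_\pi^2,\ \mu_G^2$&$0.454(43),\ 0.288(49)$ GeV$^2$&\cite{FG}\\
$\rho_D^3,\ \rho_{LS}^3$&$0.176(19),\ -0.113(90)$ GeV$^3$&\cite{FG}\\\hline
$\overline m_b(\overline m_b)$&$4.183$ GeV&\cite{PDG}\\
$\alpha_s(\mu_0),\ \alpha_s(\overline m_b)$&$0.301,\ 0.225$&\cite{PDG}\\\hline
$\langle x^{1,2,3}\rangle$, $u$ in $\pi$&$0.256(10),\ 0.090(4),\ 0.052(2)$&\cite{JAM}\\
$\langle x^{1,2,3}\rangle$, $u$ in $K$&$0.269(7),\ 0.089(4),\ 0.050(3)$&\cite{JAM}\\
$\langle x^{1,2,3}\rangle$, $s$ in $K$&$0.340(11),\ 0.137(4),\ 0.082(5)$&\cite{JAM}\\
$\langle x^4\rangle/\langle x^2\rangle$, $u$ in $\pi$&$0.351(34)$&\cite{BNL}\\\hline
\end{tabular}
\caption{Input parameters. Parton moments are given at $\mu_0=2$~GeV.}
\label{tab:input}
\end{table}

\subsection{Upper limits on local form factors}

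Table~\ref{tab:B} gives the OPE side of \eqref{eq:main}. On the hadronic side,
\begin{equation}
z_M^5(z_M-0.94)^2=0.0935,\quad0.0819,\quad0.0662,\quad0.0583\qquad\text{for }M=\pi,K,\rho,K^*.
\end{equation}
The resulting limits are collected in Table~\ref{tab:res}. For $A_2$ we add the limits on $A_1$ and $A_0$ linearly in \eqref{eq:A2}.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c||c|c|c||c|}
\hline
$i$&$I_{i,5}$&$I_{i,6}$&$I_{i,7}$&$D_0$&$D_1$&$D_2$&$B_i$\\\hline\hline
1&$-10.4511$&$-11.4089$&$-12.2806$&0.893&0.0302&0.00768&0.0145\\
2&$-10.2123$&$-11.1989$&$-12.0930$&0.854&0.0201&0.00789&0.0134\\
3&$-9.5061$&$-10.4085$&$-11.2306$&0.898&0.0240&0.00765&0.0138\\
4&$-7.2673$&$-8.1985$&$-9.0430$&0.972&0.0231&0.00865&0.0149\\\hline
\end{tabular}
\caption{The OPE for $p=5$ and $z_0=0.94$. $D_2$ includes the shift of Section~\ref{sec:err}.}
\label{tab:B}
\end{table}

\begin{table}[ht]
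\centering
\begin{tabular}{|c||c|c||c||c|}
\hline
Form factor&Central limit&Limit at $95\%$ C.L.&Ref.~\cite{CMM}, $95\%$ C.L.&Literature\\\hline\hline
$f_+^{B\to\pi}$&0.39 (0.34)&0.46 (0.39)&0.38&$0.297(30)$ \cite{Leljak}\\
$f_T^{B\to\pi}$&0.41&0.47&0.32&$0.293(28)$ \cite{Leljak}\\\hline
$f_+^{B\to K}$&0.42 (0.45)&\textbf{0.49} (0.51)&0.57&$0.332(12)$ \cite{HPQCD}\\
$f_T^{B\to K}$&0.47&0.54&0.46&$0.332(21)$ \cite{HPQCD}\\\hline
$V^{B\to\rho}$&0.53&\textbf{0.62}&0.82&$0.327(31)$ \cite{BSZ}\\
$A_0^{B\to\rho}$&0.47&0.54&--&\\
$A_1^{B\to\rho}$&0.40&\textbf{0.46}&0.63&$0.262(26)$ \cite{BSZ}\\
$A_2^{B\to\rho}$&0.70&0.81&0.70&$0.19(11)$ \cite{GKvD}\\
$T_1^{B\to\rho}$&0.45&\textbf{0.53}&0.72&$0.272(26)$ \cite{BSZ}\\
$T_{23}^{B\to\rho}$&0.93&1.07&0.93&$0.747(76)$ \cite{BSZ}\\\hline
$V^{B\to K^*}$&0.59&\textbf{0.68}&1.1&$0.341(36)$ \cite{BSZ}\\
$A_0^{B\to K^*}$&0.50&0.58&--&\\
$A_1^{B\to K^*}$&0.42&\textbf{0.48}&0.88&$0.269(29)$ \cite{BSZ}\\
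$A_2^{B\to K^*}$&0.79&\textbf{0.92}&0.96&$0.24(9)$ \cite{GKvD}\\
$T_1^{B\to K^*}$&0.48&\textbf{0.56}&1.0&$0.282(31)$ \cite{BSZ}\\
$T_{23}^{B\to K^*}$&0.87&\textbf{1.01}&1.2&$0.668(83)$ \cite{BSZ}\\\hline
\end{tabular}
\caption{Upper limits on the moduli of the form factors at $q^2=0$. Bold entries improve on~\cite{CMM}. Limits in parentheses use the sum rule of Section~\ref{sec:light}. Literature values are quoted as compiled in~\cite{CMM}.}
\label{tab:res}
\end{table}

For the light-meson sum rule, the product of the one-loop and evolution factors in \eqref{eq:Wope} is $0.853$, $0.753$, $0.661$ and $0.570$ for $p=1,\dots,4$. For the pion this gives $W_{1,\dots,4}=0.348$, $0.172$, $0.139$ and $0.116$. We use \eqref{eq:U3} for the pion and \eqref{eq:U2} for the kaon, and treat the inputs as uncorrelated:
\begin{equation}
\begin{aligned}
(f_+^{B\to\pi})^2&\le0.117\pm0.010\pm0.019\,,&\qquad |f_+^{B\to\pi}|&<0.39\,,\\
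(f_+^{B\to K})^2&\le0.201\pm0.021\pm0.032\,,&|f_+^{B\to K}|&<0.51\,,\\
(f_+^{B_s\to K})^2&\le0.136\pm0.014\pm0.022\,,&|f_+^{B_s\to K}|&<0.42\,.
\end{aligned}
\end{equation}
The first error is parametric and the second is from truncation. The limits on the right are at $95\%$ C.L.

\subsection{LCSR limits vs our approach}

The limits on $V$, $A_1$ and $T_1$ are lower than those of~\cite{CMM} by $38$--$45\%$ for $B\to K^*$ and by about $25\%$ for $B\to\rho$. Those on $f_+^{B\to K}$, $A_2^{B\to K^*}$ and $T_{23}^{B\to K^*}$ also improve. If the error \eqref{eq:sigma} is doubled, eight of these nine improvements remain, the exception being $A_2^{B\to K^*}$. The gain is not tied to $p=5$ either. With $p=3$, Eq.~\eqref{eq:opt} gives a central limit of $0.52$ on $T_1^{B\to K^*}$ instead of $0.48$.

The new limits cut into the $1\sigma$ intervals that Ref.~\cite{CMM} gives as indicative predictions for $B\to K^*$, namely $V=0.58^{+0.34}_{-0.25}$, $A_1=0.45^{+0.25}_{-0.19}$ and $T_1=0.50^{+0.28}_{-0.22}$. Our central limits lie within $0.03$ of these medians. They would thus remain competitive even if the LCSR errors were removed entirely at fixed central values.

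For $f_+^{B\to\pi}$ we obtain $0.39$ against $0.38$. For $f_T^{B\to\pi,K}$, $A_2^{B\to\rho}$ and $T_{23}^{B\to\rho}$ our limits are weaker by a larger margin. In these five cases the only gain is that $R_F\ge0$ is no longer assumed.

All the determinations in the last column of Table~\ref{tab:res} respect the limits. The lattice value of $f_+^{B\to K}$ is a useful test, since it does not rely on QHD. It accounts for $62\%$ of $B_1$, so a single state already supplies most of that sum rule.

\section{Conclusion}\label{sec:concl}

We have derived upper limits on a complete basis of local $B\to\pi,K,\rho,K^*$ form factors at $q^2=0$. The sign of the continuum, which had to be inferred from semiglobal QHD in~\cite{CMM}, is here a consequence of unitarity. The inequalities \eqref{eq:main}, \eqref{eq:U2} and \eqref{eq:U3} are exact, and \eqref{eq:opt} is optimal for the moments it uses. Nine of the fourteen earlier limits improve, by up to $45\%$. For $B\to\rho,K^*$ they are, to our knowledge, the strongest theoretical limits that need neither an effective threshold nor an extrapolation in $q^2$.

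The numerical values rely on the OPE and on an estimate of its truncation error. They are one-sided and do not replace a lattice determination where one exists. The dominant uncertainties are the $\mathcal O(\alpha_s^2)$ and $\mathcal O(1/m_b^4)$ terms in $D_2$, and both can be reduced by further calculation. Higher moments of the pion and kaon parton distributions would likewise allow weights of higher degree in \eqref{eq:W}.

\appendix

\section{Matrix elements and local form factors}\label{app:ff}

We use the standard definitions collected in Appendix~A of~\cite{CMM}. At $q^2=0$ the meson momentum $k$ satisfies $2k\cdot q=2m_BE=m_B^2-m_M^2$ and $n\cdot k=m_B$. A longitudinal polarisation vector has $|\eta\cdot q|=k\cdot q/m_V$. Up to phases,
\begin{equation}
\Gamma_1=\frac{\slashed q}{2E}\,,\qquad
\Gamma_2=\frac{\sigma^{\mu\nu}e_\mu q_\nu}{2E}\,,\qquad
\Gamma_4=\frac{\sigma^{\mu\nu}k_\mu q_\nu}{k\cdot q}\,.
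\end{equation}
Contracting the definitions and writing $\langle\Gamma\rangle_M=\langle M|\bar q_1\Gamma b|\bar B\rangle$, we find, again up to phases,
\begin{equation}
\begin{aligned}
\langle\Gamma_1\rangle_P&=m_Bf_+\,,&\langle\Gamma_1\gamma_5\rangle_V&=m_BA_0\,,\\
\langle\Gamma_2\rangle_V&=m_BT_1\,,&\langle\Gamma_2\gamma_5\rangle_V&=m_BT_2\,,\\
\langle\Gamma_3\rangle_V&=(m_B-m_V)V\,,&\langle\Gamma_3\gamma_5\rangle_V&=(m_B+m_V)A_1\,,\\
\langle\Gamma_4\rangle_P&=(m_B-m_P)f_T\,,\quad&
\langle\Gamma_4\gamma_5\rangle_V&=\frac{(m_B^2+3m_V^2)T_2-(m_B^2-m_V^2)T_3}{2m_V}\,.
\end{aligned}
\end{equation}
The vector meson is longitudinal for $i=1,4$ and has a transverse linear polarisation for $i=2,3$. The last expression equals $4m_Bm_VT_{23}/(m_B+m_V)$. Equation~\eqref{eq:A2} follows from $2m_VA_0=(m_B+m_V)A_1-(m_B-m_V)A_2$.

\section{Radiative corrections}\label{app:nlo}

The function $z^3\rho_2$ is the known photon spectrum of $b\to s\gamma$ from the dipole operator~\cite{AG,KL}. We derive the other three. The Ward identity gives $z^2\rho_1=\rho_{\Gamma=1}$ for $z<1$, so it suffices to treat $\Gamma=1,\Gamma_3,\Gamma_4$. After averaging over the direction of $e$,
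\begin{equation}\label{eq:kappa}
\bar\Gamma\gamma^\mu\Gamma=\gamma_\parallel^\mu+\kappa\gamma_\perp^\mu\,,\qquad\kappa=1,0,-1\quad\text{for}\quad\Gamma=1,\Gamma_3,\Gamma_4\,,
\end{equation}
where $\bar\Gamma=\gamma^0\Gamma^\dagger\gamma^0$ and $\parallel$ denotes the $(0,3)$ plane.

We set $m_b=1$, $v=(1,0,0,0)$ and $\bar n=2v-n$. The light quark and the gluon have momenta $p'$ and $l$, with $Q=p'+l=v-zn/2$ and $Q^2=\zb$. We parametrise them by
\begin{equation}
n\cdot l=x,\quad\bar n\cdot l=\zb\bar x,\quad n\cdot p'=\bar x,\quad\bar n\cdot p'=\zb x,\quad\omega\equiv2v\cdot l=\zb+zx\,,
\end{equation}
with $\bar x=1-x$. The phase space is flat in $x\in[0,1]$. Without coupling and colour factor, the amplitude is
\begin{equation}
\bar u(p')\left[\frac{\slashed\varepsilon\slashed Q\,\Gamma}{\zb}-\frac{\Gamma\,(2v\cdot\varepsilon-\slashed l\slashed\varepsilon)}{\omega}\right]u(v)\,.
\end{equation}
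For $z<1$ this gives $\rho=a\int_0^1dx\,(A_{qq}+A_{bb}+A_{qb})$, where in Feynman gauge
\begin{align}
A_{qq}&=\frac{\mathrm{tr}[\slashed p'\slashed Q\slashed v\slashed Q]}{\zb^2}=\frac{2\omega}{\zb}\,,\nonumber\\
A_{bb}&=\frac{\mathrm{tr}[\bar\Gamma\slashed p'\Gamma\,((4+2\omega)\slashed l-4\slashed v)]}{2\omega^2}
=\frac{(4+2\zb)\omega-4-(1-\kappa)(8+4\omega)\zb x\bar x}{\omega^2}\,,\\
A_{qb}&=\frac{\mathrm{tr}[\slashed p'\gamma^\mu\slashed Q\Gamma\slashed v(2v_\mu-\gamma_\mu\slashed l)\bar\Gamma]}{\zb\omega}
=\frac{4-4(1+\zb)\omega}{\zb\omega}+4(1-\kappa)+4(1-\kappa^2)(1+\zb)\frac{x\bar x}\omega\,.\nonumber
\end{align}
The required integrals are $\int dx/\omega=\ell/z$, $\int dx/\omega^2=1/\zb$ and
\begin{equation}
\int_0^1dx\,\frac{x\bar x}\omega=\frac{z(1+\zb)-2\zb\ell}{2z^3}\,,\qquad
\int_0^1dx\,\frac{x\bar x}{\omega^2}=\frac{(1+\zb)\ell-2z}{z^3}\,.
\end{equation}
They give $(4\ell-7)/\zb+r_i$ with $r_{1,3,4}$ as in \eqref{eq:r}.

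The constants $C_i$ follow from published results. The correction to the width of $t\to bW$ at $m_W\to0$ is $I_{1,3}=5-4\pi^2/3$~\cite{JK}. The correction to the dipole contribution to $b\to s\gamma$ is $I_{2,3}=16/3-4\pi^2/3$~\cite{AG,KL}. By \eqref{eq:I}, these fix $C_1=C_2=5$. The singular part of the real emission is the same for all currents, so the differences between the $C_i$ come from the vertex corrections alone. At $q^2=0$ and scale $m_b$, these multiply the symmetry relations for $T_1/V$ and $f_T/f_+$ by $1-a$ and $1+2a$, respectively~\cite{BF}. Hence $C_3=C_2-2$ and $C_4=C_1-4$.

There are three checks. All $\rho_i$ are finite at $z=0$. They satisfy $\rho_4(0)=2\rho_2(0)=4a$, as rotational and chiral symmetry require at $q=0$. Finally, $I_{3,1}=10\pi^2/3-37$ is the $m_W\to0$ limit of the correction to top decay into a transverse $W$~\cite{FGKM}.

\section{Power corrections}\label{app:pow}

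We keep $m_b=1$, normalise $\langle\bar b\gamma^\mu b\rangle=v^\mu$, and write $\pi^\mu=iD^\mu-v^\mu$. At tree level, $\rho$ is the discontinuity of
\begin{equation}\label{eq:That}
\widehat T=\Big\langle\bar b\,\bar\Gamma\Big\{\slashed Q+\slashed\pi,\frac1{\zb+2Q\cdot\pi+\slashed\pi^2}\Big\}\Gamma\,b\Big\rangle\,.
\end{equation}
A term $h(z)/\zb^{k+1}$ in $\widehat T$ contributes $(-1)^k(wh)^{(k)}(1)/k!$ to $\int w\rho\,dz$. There are two classes of currents. Class I consists of $\Gamma=1,\Gamma_3,\Gamma_4$ and obeys \eqref{eq:kappa}. Class II consists of $\Gamma_{1,2}$, for which $\bar\Gamma\gamma^\mu\Gamma=n^\mu\slashed n/2$. We set $\chi=2-z$ in class I and $\chi=1$ in class II.

\textbf{Second order.} With $K=\mu_\pi^2-\mu_G^2$, the equation of motion gives~\cite{MW}
\begin{equation}
\begin{aligned}
\langle\bar b\gamma^\mu\pi^\nu b\rangle&=\tfrac12Kv^\mu v^\nu-\tfrac13K(g^{\mu\nu}-v^\mu v^\nu)\,,\\
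\langle\bar b\gamma^\mu\tfrac12\{\pi^\alpha,\pi^\beta\}b\rangle&=-\tfrac13\mu_\pi^2\,v^\mu(g^{\alpha\beta}-v^\alpha v^\beta)\,,\\
\langle\bar b\bar\Gamma\{\slashed Q,\slashed\pi^2-\pi^2\}\Gamma b\rangle&=\chi\,\xi\,\mu_G^2\,.
\end{aligned}
\end{equation}
Each spatial component of the chromomagnetic operator contributes $\pm\mu_G^2/3$, and only the third survives in class II. This gives $\xi=1$ for $\Gamma=1$, $\xi=1/3$ for $\Gamma_1$ and $\xi=-1/3$ otherwise. Expanding \eqref{eq:That},
\begin{align}
\widehat T_{\rm I}&=\frac{\chi+\frac13(1-4\kappa)K}{\zb}+\frac{\chi(\mu_\pi^2-\xi\mu_G^2)-K(\frac12\chi^2+\frac13z^2)}{\zb^2}+\frac{\chi z^2\mu_\pi^2}{3\zb^3}\,,\\
\widehat T_{\rm II}&=\frac{1+\frac56K}{\zb}+\frac{(1+\frac13z)\mu_\pi^2-\xi\mu_G^2-K(1-\frac56z)}{\zb^2}+\frac{z^2\mu_\pi^2}{3\zb^3}\,.
\end{align}
The weight $w=z^p$ gives $u_{i,p}$ and $g_{i,p}$ of Table~\ref{tab:ope}.

\textbf{Third order.} The weight of $D_2$ has a double zero at $z=1$. We therefore need only the fourth-order pole, and the coefficient of the third-order pole at $z=1$. In this appendix $\rho_D^3$ is in the pole scheme, $\pi_3$ is the third spatial component of $\pi^\mu$, and $\slashed\pi_s$ is the spatial part of $\slashed\pi$. A product of three derivatives has a non-zero matrix element only if $\pi_0$ stands between two spatial components, with
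\begin{equation}
\langle\pi^j\pi_0\pi^k\rangle=-\tfrac13\rho_D^3\,\delta^{jk}\,,\qquad
\langle\slashed\pi_s\pi_0\slashed\pi_s\rangle=\rho_D^3+\rho_{LS}^3\,.
\end{equation}
Since $2Q\cdot\pi=(2-z)\pi_0+z\pi_3$, the fourth-order pole is $\chi z^2(2-z)\rho_D^3/(3\zb^4)$. It contributes $-p\rho_D^3$ to $3D_2$ in class I and $-(p+1)\rho_D^3$ in class II.

With $\pi_-=\pi_0+\pi_3$, the third-order pole adds the following terms to $3D_2$:
\begin{equation}
\begin{array}{l|c|c}
\text{operator}&\text{class I}&\text{class II}\\\hline
2\bar\Gamma\slashed Q\Gamma\,\pi_-^2&-(\rho_D^3+\rho_{LS}^3)&\rho_D^3+\rho_{LS}^3\\
\bar\Gamma\{\slashed\pi,\pi_-^2\}\Gamma&0&\rho_D^3\\
\bar\Gamma\{\slashed Q,\{\pi_-,\slashed\pi^2\}\}\Gamma&2\kappa\rho_{LS}^3&0
\end{array}
\end{equation}
In the first line $2\bar\Gamma\slashed Q\Gamma=\gamma^0\pm\gamma^3$, and the contribution comes from the small component $\slashed\pi_sb/2$ of the quark field. The sums are the $t_{i,p}$ of Table~\ref{tab:ope}.

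At both orders, the result for $\Gamma=1$ at $p-2$ equals that for $\Gamma_1$ at $p$. This is required by the Ward identity and tests the two classes against each other. For $i=2$ and $p=3$ we recover the known corrections to the $B\to X_s\gamma$ rate, $-(\mu_\pi^2+3\mu_G^2)/(2m_b^2)$~\cite{FLS}, and to the variance of the photon energy, $\mu_\pi^2/12-(2\rho_D^3-\rho_{LS}^3)/(12m_b)$~\cite{Bauer}.

\begin{thebibliography}{99}
\small
\bibitem{LHCb} LHCb collaboration, arXiv:1403.8044; arXiv:2003.04831.
\bibitem{HPQCD} HPQCD collaboration, Phys. Rev. D 107 (2023) 014510, arXiv:2207.12468.
\bibitem{KMO} A.~Khodjamirian, T.~Mannel and N.~Offen, hep-ph/0611193.
\bibitem{BSZ} A.~Bharucha, D.M.~Straub and R.~Zwicky, arXiv:1503.05534.
\bibitem{GKvD} N.~Gubernari, A.~Kokulu and D.~van Dyk, arXiv:1811.00983.
\bibitem{Gao} J.~Gao, C.-D.~L\"u, Y.-L.~Shen, Y.-M.~Wang and Y.-B.~Wei, arXiv:1907.11092.
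\bibitem{CMM} A.~Carvunis, F.~Mahmoudi and Y.~Monceaux, \emph{Potential of light-cone sum rules without semiglobal quark-hadron duality}, arXiv:2404.01290.
\bibitem{Han} X.-Y.~Han et al., \emph{Continuum-limit HQET LCDAs from lattice QCD for tightening $B$ decay uncertainties}, arXiv:2605.10946.
\bibitem{Bjorken} J.D.~Bjorken, \emph{New symmetries in heavy flavor physics}, SLAC-PUB-5278 (1990).
\bibitem{BSUV} I.~Bigi, M.~Shifman, N.~Uraltsev and A.~Vainshtein, hep-ph/9405410.
\bibitem{BR} C.G.~Boyd and I.Z.~Rothstein, \emph{Bounding heavy meson form factors using inclusive sum rules}, hep-ph/9607418; \emph{The phenomenology of inclusive heavy-to-light sum rules}, hep-ph/9711268.
\bibitem{Chiang} C.-W.~Chiang, \emph{Remarks on form factor bounds}, hep-ph/9909276.
\bibitem{CKL} J.~Chay, C.~Kim and A.K.~Leibovich, \emph{SCET sum rules for heavy-to-light form factors}, hep-ph/0508157.
\bibitem{Akhiezer} N.I.~Akhiezer, \emph{The Classical Moment Problem}, Oliver and Boyd (1965).
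\bibitem{CGG} J.~Chay, H.~Georgi and B.~Grinstein, Phys. Lett. B 247 (1990) 399.
\bibitem{MW} A.V.~Manohar and M.B.~Wise, hep-ph/9308246.
\bibitem{kin} I.~Bigi, M.~Shifman, N.~Uraltsev and A.~Vainshtein, hep-ph/9704245.
\bibitem{DL} W.~Detmold and C.J.D.~Lin, hep-lat/0507007.
\bibitem{DYW} S.D.~Drell and T.-M.~Yan, Phys. Rev. Lett. 24 (1970) 181; G.B.~West, Phys. Rev. Lett. 24 (1970) 1206.
\bibitem{GKR} T.~Gottschalk, Phys. Rev. D 23 (1981) 56; M.~Gl\"uck, S.~Kretzer and E.~Reya, hep-ph/9603304.
\bibitem{FG} G.~Finauri and P.~Gambino, arXiv:2310.20324.
\bibitem{PDG} Particle Data Group, Phys. Rev. D 110 (2024) 030001. The couplings correspond to $\alpha_s(m_Z)=0.118$.
\bibitem{JAM} P.C.~Barry, C.-R.~Ji, W.~Melnitchouk, N.~Sato and F.~Steffens, arXiv:2510.11979, Table~I.
\bibitem{BNL} X.~Gao et al., arXiv:2208.02297, as quoted in Table~III of A.~Francis et al., arXiv:2509.02472.
\bibitem{Leljak} D.~Leljak, B.~Meli\'c and D.~van Dyk, arXiv:2102.07233.
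\bibitem{AG} A.~Ali and C.~Greub, Z. Phys. C 49 (1991) 431.
\bibitem{KL} A.~Kapustin and Z.~Ligeti, hep-ph/9506201.
\bibitem{JK} M.~Je\.zabek and J.H.~K\"uhn, Nucl. Phys. B 314 (1989) 1.
\bibitem{BF} M.~Beneke and T.~Feldmann, hep-ph/0008255.
\bibitem{FGKM} M.~Fischer, S.~Groote, J.G.~K\"orner and M.C.~Mauser, hep-ph/0101322.
\bibitem{FLS} A.F.~Falk, M.~Luke and M.J.~Savage, hep-ph/9308288.
\bibitem{Bauer} C.~Bauer, hep-ph/9710513.
\end{thebibliography}

\end{document}
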